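# The Exact Error of Universal Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal with a short description can be recovered from few random linear measurements, whatever the nature of the description. The number of measurements needed in the limit of vanishing distortion is known. This paper determines the error itself, including its leading constant. Suppose that $x\in\mathbb R^n$ can be described to within Euclidean distance $\delta$ by $R$ bits. We give a decoder that knows neither $R$ nor $\delta$ and recovers $x$ from $d$ Gaussian measurements with error at most $(1+o(1))\sqrt{1-d/n}\;\delta\,2^{R/d}$. A strong converse shows that no measurement matrix and no decoder can guarantee a smaller constant. This removes a factor larger than $\sqrt{n/d}$ from the guarantee for minimum complexity pursuit, and improves the later guarantee for compressible signal pursuit. We also treat Gaussian noise of unknown level and stationary ergodic sources.

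## I. Introduction

Compressed sensing (CS) recovers a signal $x\in\mathbb R^n$ from $d<n$ linear measurements by using the knowledge that $x$ is simple. Jalali, Maleki and Baraniuk [1] showed that simplicity can be taken to mean low Kolmogorov complexity. Their decoder, minimum complexity pursuit (MCP), needs a number of measurements proportional to the complexity of the signal per bit of resolution. Later work on compression codes and stochastic sources reduced the constant of proportionality to its optimal value of one [2]–[5].

Those optimality results concern the limit in which the distortion tends to zero. They leave a basic question open: *if $R$ bits describe $x$ to within distance $\delta$, how accurately can $x$ be recovered from $d$ measurements?* We show that the answer is

$$(1+o(1))\sqrt{1-\frac dn}\;\delta\,2^{R/d}.\tag{1}$$

The upper bound holds when $\min(d,n-d)/\ln d\to\infty$, uniformly in $R$ and $\delta$. The lower bound holds when $\min(d,n-d)/\ln(dR)\to\infty$. The table compares (1) with the earlier guarantees, which are stated in Section VI.

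| Decoder | Guaranteed error divided by $\delta 2^{R/d}$ |
|---|---|
| Minimum complexity pursuit [1] | more than $\sqrt{n/d}+2$ |
| Compressible signal pursuit [2] | more than $\exp\big(\tfrac12(1-4^{-R/d})\big)$ |
| This paper | $(1+o(1))\sqrt{1-d/n}$, which is optimal |

The earlier decoders select one simple signal that fits the data, and are analyzed by a union bound. Our decoder reads the measurements in blocks, draws one simple signal after each block, and returns a convex combination of the draws. The proof shows that if every such combination were far from $x$, the measurements would be less predictable than a short description of $x$ allows.

Section II fixes notation, and Section III defines the benchmark and the decoder. Section IV states the results, which Section V applies to two classes of signals. Section VI discusses earlier work. The proofs are in Section VII, and Section VIII concludes.

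## II. Background

### A. Notation

The norm $\|\cdot\|$ is Euclidean. We write $\phi_s$ for the density of $\mathcal N(0,s^2I)$, in a dimension that is clear from the context. Integrals over affine subspaces are with respect to their Lebesgue measure. A *Gaussian matrix* has i.i.d. $\mathcal N(0,1)$ entries. The positive constants $C$, $C_1$, $c_0$, and those implied by $O(\cdot)$, are absolute. Once $t>0$ is fixed, we put

$$\chi_-(N)=N-2\sqrt{Nt},\qquad \chi_+(N)=N+2\sqrt{Nt}+2t .$$

### B. Kolmogorov complexity

Let $K(\cdot\,|\,\cdot)$ denote prefix Kolmogorov complexity, which satisfies Kraft's inequality [8]. As in [1], the Kolmogorov information dimension of $x\in[0,1]^n$ at resolution $m$ is

$$\kappa_{m,n}(x)=\frac1m\min\{K(u\,|\,n,m):\ \|x-u\|_\infty\le2^{-m}\},$$

where $u$ ranges over rational vectors.

## III. Problem statement

### A. Codes and the benchmark

**Definition 1.** A *code* is a nonempty countable set $\mathcal C$ of pairs $(u,s)\in\mathbb R^n\times(0,\infty)$, with lengths $L(u,s)$ satisfying $\sum 2^{-L(u,s)}\le1$. Its *benchmark* at $x$ is

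$$\Delta_d(x)=\inf\big\{s\,2^{L(u,s)/d}:\ (u,s)\in\mathcal C,\ \|x-u\|\le s\big\}.$$

**Example 1.** A codebook of $2^R$ points gives a code with $s=\delta$ and $L=R$. Every $x$ within distance $\delta$ of the codebook has $\Delta_d(x)=\delta2^{R/d}$.

**Example 2.** The *universal code* consists of all pairs with $u$ and $s^2$ rational, with $L(u,s)=K(u,s^2\,|\,n)$. Its benchmark optimizes over all descriptions of $x$ at all resolutions.

### B. Sequential complexity pursuit

We observe $A\in\mathbb R^{d\times n}$ and $y=Ax$. Fix a code and a failure probability $\eta\in(0,1)$, and set

$$t=\ln\frac{20d}{\eta},\qquad h=\sqrt{\frac{t}{\min(d,n-d)}},\qquad k=\Big\lceil\frac{\sqrt{dt}}{\ln(d/t)}\Big\rceil,\qquad B=\Big\lfloor \frac dk\Big\rfloor .\tag{2}$$

We assume that $h$ is small. Let $d_b=bk$ for $0\le b<B$, and $d_B=d$. This divides the rows into $B$ blocks of sizes $k_b=d_b-d_{b-1}\in[k,2k)$. Let $A_b$ consist of the first $d_b$ rows, and let $\mathcal H_b$ be the set of solutions of the first $d_b$ equations. Define

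$$p(z)=\sum_{(u,s)\in\mathcal C}2^{-L(u,s)}\phi_{s/\sqrt n}(z-u),\qquad Z_b=\det(A_bA_b^T)^{-1/2}\int_{\mathcal H_b}p ,$$

with $\mathcal H_0=\mathbb R^n$ and $Z_0=\int p\le1$. *Sequential complexity pursuit* (SCP) returns an estimate $\hat x$ and a radius $\hat\rho$ as follows.

1. If some $Z_b$ is infinite, take the first such $b$. Return the point of $\mathcal H_b$ at which $p|_{\mathcal H_b}$ is not locally integrable, with $\hat\rho=0$. We will see that this point is almost surely unique.

2. Otherwise, for $b=1,\dots,B$, independently draw $v_b\in\mathcal H_b$ with density proportional to $p$. Let $\bar v_b$ be its orthogonal projection onto $\mathcal H_B$.

3. Compute the radii
$$\rho_b^2=\frac{\chi_+(n-d)}{\chi_-(d-d_b)}\|v_b-\bar v_b\|^2\quad(b<B),\qquad \rho_B^2=\frac1{2\pi}\Big(\frac{e^tZ_{B-1}}{Z_B}\Big)^{2/k_B}.$$

4. For a probability vector $\lambda$, put $\bar v_\lambda=\sum_b\lambda_b\bar v_b$ and
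$$\Phi(\lambda)=\sum_b\lambda_b\big(\rho_b^2-\|\bar v_b-\bar v_\lambda\|^2\big).$$
For a minimizer $\lambda$, return $\hat x=\bar v_\lambda$ and $\hat\rho^2=\max(\Phi(\lambda),0)$.

Each $\rho_b$ is an upper confidence bound on $\|\bar v_b-x\|$. The role of $\Phi$ comes from the identity

$$\Phi(\lambda)=\|\bar v_\lambda-x\|^2+\sum_b\lambda_b\big(\rho_b^2-\|\bar v_b-x\|^2\big).\tag{3}$$

Like MCP, SCP with the universal code is not computable. Our concern here is what the measurements determine.

## IV. Our contributions

### A. Recovery in the noiseless setting

**Theorem 1.** *Fix any code and any $x\in\mathbb R^n$, and let $A$ be Gaussian. If $h\le c_0$, then with probability at least $1-\eta$ over $A$ and the draws,*

$$\|\hat x-x\|\le\hat\rho\le e^{Ch}\sqrt{1-\frac dn}\;\Delta_d(x).$$

The proof is in Section VII-B. Since $\hat\rho$ is computed from the data, the decoder also certifies its own accuracy. In the terms of [1], the theorem reads as follows.

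**Corollary 1.** *Let $x\in[0,1]^n$ and $h\le c_0$. With probability at least $1-\eta$, SCP with the universal code satisfies*

$$\|\hat x-x\|\le e^{Ch}\sqrt{n-d}\;\inf_{m\ge1}\,(cm^2)^{1/d}\,2^{-m(1-\kappa_{m,n}(x)/d)},$$

*where $c$ depends only on the universal machine.*

*Proof:* Let $u$ attain $\kappa_{m,n}(x)$ and let $s^2=n4^{-m}$. Then $\|x-u\|\le s$. Describing $m$ and then $u$ gives $L(u,s)\le m\kappa_{m,n}(x)+\log_2(cm^2)$. Apply Theorem 1. $\square$

### B. A matching converse

**Theorem 2.** *Let $R\ge1$ be an integer, $\delta>0$ and $\eta\in(0,1)$. Define $h$ as in (2), but with $t=\ln(20dR/\eta)$, and assume $h\le c_0$. There is a codebook of at most $2^R$ points in $\mathbb R^n$ with the following property. For every deterministic or random $d\times n$ matrix and every randomized decoder, some $x$ within distance $\delta$ of the codebook satisfies*

$$\mathrm P\Big(\|\hat x-x\|\le e^{-Ch}\sqrt{1-\frac dn}\;\delta2^{R/d}\Big)\le\eta .$$

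The proof is in Section VII-C. The matrix and the decoder may both be designed for the codebook. Theorems 1 and 2 together establish (1). They also show that, in the worst case, no nonadaptive design has a better leading constant than a Gaussian matrix. Remark 1, after the proof, extends the converse to the universal code.

### C. Recovery in the presence of Gaussian noise

Now let $y=Ax+\sigma g$, where $A$ is Gaussian and $g\sim\mathcal N(0,I_d)$ is independent of $A$.

**Theorem 3.** *Fix a code, let $t=\ln(20d/\eta)$, and assume $\sqrt{t/d}\le c_0$. There is a randomized decoder, not depending on $\sigma$, such that for every $x$ and $\sigma\ge0$, with probability at least $1-2\eta$,*

$$\|\hat x-x\|^2+\sigma^2\le e^{C\sqrt{t/d}}\inf\big\{s^2\,4^{L(u,s)/d}:\ (u,s)\in\mathcal C,\ \|x-u\|^2+\sigma^2\le s^2\big\}.$$

The proof is in Section VII-D. For a description of $R$ bits with negligible distortion, the squared error is asymptotically at most $\sigma^2(4^{R/d}-1)$. This is the inverse of the capacity formula for the Gaussian channel. For $d=8rR$ with fixed $r>1$, it is less than $0.19\,\sigma^2/r$. The corresponding bound in [1, Theorem 3] is $9\sigma^2/r$, and the decoder there is given $R$.

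## V. Two classes of signals

### A. Signals of low dimension

**Proposition 1.** *Let $x\in[0,1]^n$ and $\liminf_m\kappa_{m,n}(x)<d<n$. For the universal code and Gaussian $A$, step 1 of SCP, applied to all $d$ rows, returns $x$ almost surely.*

*Proof:* The proof of Corollary 1 gives $\Delta_d(x)=0$. The claim then follows from Part 1 of Section VII-B, which does not use $h\le c_0$. $\square$

A signal with $q$ nonzero entries has $\limsup_m\kappa_{m,n}\le q$. It is therefore recovered exactly from $q+1$ measurements, compared with about $6q$ for approximate recovery in [1]. Thresholds of this kind are known [2], [9]. The proposition shows that they are the degenerate case of our bound.

### B. Stationary ergodic sources

**Proposition 2.** *Let $X$ be a stationary ergodic process of finite variance, independent of the Gaussian matrices. Let $R(D)$ be its rate-distortion function in bits under squared error. Suppose $d/n\to\alpha\in(0,1)$, and run SCP with the universal code and $\eta=n^{-2}$. Then almost surely*

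$$\limsup_{n\to\infty}\frac1n\|\hat X^n-X^n\|^2\le(1-\alpha)\inf_{D>0}D\,4^{R(D)/\alpha}.\tag{4}$$

*Proof:* Fix $D,\epsilon>0$. By the source coding theorem [11, Section 9.8], for some $l$ there is a codebook in $\mathbb R^l$ of size at most $2^{l(R(D)+\epsilon)}$ with expected distortion per letter below $D+\epsilon$. We may take its points to be rational.

Apply the ergodic theorem to sliding blocks of length $l$. For all large $n$, one of the $l$ ways to cut $X^n$ into consecutive blocks has total distortion at most $n(D+\epsilon)$. Replacing the leftover letters at the two ends by zero adds $o(n)$, because $X_n^2/n\to0$ almost surely.

For a rational $D'\in(D+\epsilon,D+2\epsilon)$, we thus obtain a pair that covers $X^n$, with $s^2=nD'$ and $L\le n(R(D)+\epsilon)+o(n)$. Apply Theorem 1 conditionally on $X$, use the Borel–Cantelli lemma, and let $\epsilon\to0$. $\square$

For an i.i.d. standard Gaussian source, the right side of (4) is $1-\alpha$, which is the minimum mean squared error. The right side is zero whenever $\alpha$ exceeds the lower rate-distortion dimension $\liminf_{D\to0}2R(D)/\log_2(1/D)$.

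## VI. Related work

### A. Complexity and compression codes

Put $R=m\kappa_{m,n}$ and $\delta=\sqrt n2^{-m}$. The main result of [1], Theorem 2 there, gives the error $\big((1-\tau)^{-1/2}(\sqrt{n/d}+2)+1\big)\delta$ for a parameter $\tau\in(0,1)$. The best earlier bound for a general codebook that we know of is that of Jalali and Maleki [2, Theorem 1]. It gives the error $\delta\sqrt{(1+\tau')/(1-\tau)}$, with $\tau'>0$, for least squares over the codebook.

In both results, the bound on the failure probability contains the term $2^Re^{\frac d2(\tau+\ln(1-\tau))}$. This is below one only if $(1-\tau)^{-1/2}>e^{\tau/2}2^{R/d}$, which also forces $\tau>1-4^{-R/d}$. The first two rows of the table follow. Thus the order $\delta2^{R/d}$ is already implicit in [2]. What is new here is the exact leading factor, its attainment at all resolutions by one decoder, and the matching converse.

### B. Stochastic models

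Wu and Verdú [6] identified information dimension as the threshold for memoryless sources. Jalali and Poor [3] gave a universal decoder for $\psi^*$-mixing processes. Rezagah et al. [4] treated ergodic sources, and also obtained universal decoders from universal lossy codes. Their Theorem 1 has the factor $(2+\alpha^{-1/2})^2$ where (4) has $1-\alpha$.

Gutman and Śpiewak [5] proved a converse to [3]. They note that it is unknown whether the achievability result of [3] extends to all ergodic processes. The rate-distortion dimension is at most the mean information dimension used there [10]. Hence Proposition 2 gives such an extension for processes of finite variance, with SCP as the decoder.

### C. Sources of the techniques

Jalal et al. [7] proved that posterior sampling is nearly optimal for CS, up to constant factors in the error. Reeves and Pfister [12] related the information carried by one further measurement to the estimation error, for i.i.d. priors. The capacity formula appears as a threshold in sparse regression in [13].

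Averaging over successive posteriors is the idea of the progressive mixture rules of Barron, Catoni and Yang; see [14]. Step 4 of SCP is the standard quadratic program for enclosing an intersection of balls [16]. The auxiliary sequence in our proof is a version of Gilbert's nearest point iteration [15], and Lemma 3 is an inequality of Kac–Rice type. The converse uses the Gaussian channel viewpoint of Price and Woodruff [17] and a threshold on the information density, as in [20].

## VII. Proofs of the main results

### A. Useful lemmas

**Lemma 1.** *(i) If $X\sim\chi^2_N$, each of the events $X<\chi_-(N)$ and $X>\chi_+(N)$ has probability at most $e^{-t}$.*

*(ii) Let $\zeta_1,\dots,\zeta_{B-1}>0$ be independent with $k\zeta_b^2\sim\chi_k^2$. If $kB\le d$ and $t\le d/4$, then $k\sum_b\ln\zeta_b\ge-2\sqrt{dt}-2B$ with probability at least $1-e^{-t}$.*

*Proof:* Part (i) is [18, Lemma 1]. For (ii), let $\mu=\sqrt{t/d}\le1/2$. We have

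$$\mathrm E\,\zeta_b^{-\mu k}=(k/2)^{\mu k/2}\,\frac{\Gamma((1-\mu)k/2)}{\Gamma(k/2)}.$$

The convexity of $\ln\Gamma$ and the bound $(\ln\Gamma)'(z)\ge\ln z-1/z$ give

$$\ln \mathrm E\,\zeta_b^{-\mu k}\le\frac{\mu k}2\Big(-\ln(1-\mu)+\frac2{(1-\mu)k}\Big)\le\mu^2k+2\mu .$$

Apply Markov's inequality to $\prod_b\zeta_b^{-\mu k}$. $\square$

**Lemma 2.** *Let $P$ project an $N$-dimensional space onto a uniformly random subspace of dimension $N'$, where $N',N-N'\ge16t$. For a fixed $w$, with probability at least $1-6e^{-t}$,*

$$\|Pw\|^2=\frac{N'}N\|w\|^2e^{O(\sqrt{t/N'})}$$

*and*

$$\frac{\chi_-(N')}{\chi_+(N-N')}\|w-Pw\|^2\le\|Pw\|^2\le\frac{\chi_+(N')}{\chi_-(N-N')}\|w-Pw\|^2 .$$

*Proof:* The pair $(\|Pw\|^2,\|w-Pw\|^2)$ has the law of $\|w\|^2(X,X')/(X+X')$, where $X\sim\chi^2_{N'}$ and $X'\sim\chi^2_{N-N'}$ are independent. Apply Lemma 1(i) to $X$, $X'$ and $X+X'$. $\square$

**Lemma 3.** *Let $p:\mathbb R^N\to[0,\infty]$ be lower semicontinuous, and let $G$ be a $k\times N$ Gaussian matrix with $k<N$. Let $\theta$ be a unit vector or zero. Write $v_\perp=v-\langle v,\theta\rangle\theta$ and*

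$$\Lambda(v)=(2\pi\|v_\perp\|^2)^{k/2}\exp\Big(\frac{\langle v,\theta\rangle^2\|G\theta\|^2}{2\|v_\perp\|^2}\Big).$$

*Then*

$$\mathrm E\Big[\det(GG^T)^{-1/2}\int_{\ker G}p\,\Lambda\Big]\le\int_{\mathbb R^N}p .$$

*Proof:* Define $\Lambda_\tau$ by replacing $\|v_\perp\|^2$ with $\|v_\perp\|^2+\tau^2$. The vector $Gv_\perp\sim\mathcal N(0,\|v_\perp\|^2I)$ is independent of $G\theta$, so $\mathrm E[\phi_\tau(Gv)\,|\,G\theta]=1/\Lambda_\tau(v)$. Hence

$$\int p=\mathrm E\int p(v)\Lambda_\tau(v)\phi_\tau(Gv)\,dv .$$

With $G^+=G^T(GG^T)^{-1}$, the integral inside the expectation equals

$$\det(GG^T)^{-1/2}\int_{\ker G}\int_{\mathbb R^k}(p\Lambda_\tau)(v+\tau G^+z)\,\phi_1(z)\,dz\,dv .$$

Almost surely every nonzero $v\in\ker G$ has $v_\perp\ne0$. Let $\tau\to0$, and use lower semicontinuity and Fatou's lemma. $\square$

**Lemma 4.** *Let $w\neq0$ be the point of least norm on the segment $[a,v]$, and let $\theta=a/\|a\|$. Then*

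$$\|w\|\le|\langle v,\theta\rangle|+\|v-\langle v,\theta\rangle\theta\|\sqrt{2\ln(\|a\|/\|w\|)} .$$

*Proof:* Let $\nu=w/\|w\|$. Minimality gives $\langle\nu,a\rangle\ge\|w\|$ and $\langle\nu,v\rangle\ge\|w\|$. By the first inequality, the component of $\nu$ orthogonal to $\theta$ has squared norm at most $1-\|w\|^2/\|a\|^2\le2\ln(\|a\|/\|w\|)$. Now split $\langle\nu,v\rangle$ into its parts along $\theta$ and orthogonal to $\theta$. $\square$

**Lemma 5.** *Let $f_1\ge\dots\ge f_J$, with $f_j\ge-\epsilon_j$ and $\epsilon_j\ge0$. Then*

$$\sum_{j=1}^Jf_j-2\sum_{j=2}^J\sqrt{f_{j-1}-f_j}\ \ge\ -2\sum_{j=1}^J\epsilon_j-2(1+\ln J).$$

*Proof:* Put $a_j=\min(j-1,J+1-j)$, so that $a_1=a_{J+1}=0$. For $2\le j\le J$ we have $2\sqrt{f_{j-1}-f_j}\le a_j(f_{j-1}-f_j)+1/a_j$. After summation by parts, the left side is at least

$$\sum_{j=1}^J(1+a_j-a_{j+1})f_j-\sum_{j=2}^J\frac1{a_j}.$$

Each coefficient $1+a_j-a_{j+1}$ lies in $[0,2]$, and the last sum is at most $2(1+\ln J)$. $\square$

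### B. Proof of Theorem 1

SCP commutes with a common translation of $x$ and the code, so we assume $x=0$. Then $\mathcal H_b=\ker A_b$, of dimension $n_b=n-d_b$. Let $P_b$ be the projection onto $\mathcal H_b$, so that $\bar v_b=P_Bv_b$.

Let $\mathcal F_b$ be generated by $A_b$ and $v_1,\dots,v_b$. Let $G_b$ be the restriction of the $b$th block of rows to $\mathcal H_{b-1}$. Given $\mathcal F_{b-1}$, it is a Gaussian matrix on $\mathcal H_{b-1}$ with kernel $\mathcal H_b$, and

$$\det(A_bA_b^T)=\det(A_{b-1}A_{b-1}^T)\det(G_bG_b^T).\tag{5}$$

Given $\mathcal F_b$, the space $\mathcal H_B$ is a uniformly random subspace of $\mathcal H_b$.

By taking $c_0$ small, we ensure that $B\ge2$ and that $k/t$ exceeds any required absolute constant. The numbers $h_b=h+\sqrt{t/(d-d_b)}$, for $b<B$, are then uniformly small, and they increase with $b$. Using $\ln(d/t)\le t$, $B\le d/t$, $n/n_B\le1+d/t$, $d-d_b\ge(B-b)k$ and $\sqrt{dt}\le dh$, we get

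$$t+\sqrt{dt}+B+k(1+\ln B)+k\ln\frac n{n_B}+k\sum_{b<B}h_b=O(dh).\tag{6}$$

**Part 1: infinite integrals.** The function $p$ is lower semicontinuous, being a sum of nonnegative continuous functions. Lemma 3, with $G=A_b$ and $\theta=0$, shows that $\int_{\mathcal H_b}p(z)\|z\|^{d_b}dz<\infty$ almost surely. So $p|_{\mathcal H_b}$ is integrable outside every neighborhood of $0$. If $Z_b=\infty$, then $0$ is the unique point where it is not locally integrable, and SCP is exact.

Keeping one term of $p$ gives, for every $(u,s)\in\mathcal C$,

$$Z_B\ge\det(AA^T)^{-1/2}\,2^{-L(u,s)}\Big(\frac{2\pi s^2}n\Big)^{-d/2}\exp\Big(-\frac{n\|u-P_Bu\|^2}{2s^2}\Big).\tag{7}$$

When $\|u\|\le s$, the exponential is at least $e^{-n/2}$. Thus $\Delta_d(0)=0$ implies $Z_B=\infty$, and the theorem holds in this case.

The remaining estimates are needed only on the event that all $Z_b$ are finite. To define all variables everywhere, from the first infinite $Z_b$ onward we set $v_b$ and the factors $M_b$ below to zero.

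If $\Delta_d(0)=\infty$, only $\|\hat x\|\le\hat\rho$ needs proof, and its proof below does not use the following choice. Otherwise, choose $(u,s)\in\mathcal C$ with $\|u\|\le s$ and

$$\Delta:=s2^{L(u,s)/d}\le e^h\Delta_d(0).$$

Put $r=e^{C_1h}\Delta/\sqrt n$, where $C_1$ will be fixed at the end. No implied constant below depends on $C_1$. Our aim is to show that $\hat\rho^2\le r^2n_B$.

**Part 2: an auxiliary sequence.** Call $b\in\{1,\dots,B-1\}$ *near* if $\|v_b\|\le2r\sqrt{n_b}$, and *far* otherwise. At the first near index, put $w_b=v_b$. For later $b<B$, define $w_b$ as follows:

- If $b$ is far, $w_b=P_bw_{b-1}$.
- If $b$ is near, $w_b$ is the point of least norm on $[P_bw_{b-1},v_b]$.

Thus $w_b$ is $\mathcal F_b$-measurable and is a convex combination of the points $P_bv_j$ with $j\le b$ near. This sequence depends on the unknown signal and is used only in the analysis.

Let $\theta_b=w_{b-1}/\|w_{b-1}\|$ when this is defined. Otherwise let $\theta_b$ be any $\mathcal F_{b-1}$-measurable unit vector in $\mathcal H_{b-1}$. For $b<B$, put

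$$\zeta_b=\|G_b\theta_b\|/\sqrt k,\qquad\gamma_b=\|P_b\theta_b\|,\qquad\bar\gamma_b=\gamma_1\cdots\gamma_b .$$

The conditional law of $(\zeta_b,\gamma_b)$ given $\mathcal F_{b-1}$ depends only on $b$. Hence the $\zeta_b$ satisfy the hypothesis of Lemma 1(ii). Also, $\bar\gamma_b$ has the law of $\|P_bz\|$ for a fixed unit vector $z$, as one sees by choosing each $\theta_j$ parallel to $P_{j-1}z$.

Let $\Lambda_b$ be the function of Lemma 3 for $(G_b,\theta_b)$ if $b<B$, and for $(G_B,0)$ if $b=B$. Put

$$M_b=\frac{Z_b}{Z_{b-1}}\Lambda_b(v_b).$$

Average over the draw of $v_b$, and then use (5) and Lemma 3 on $\mathcal H_{b-1}$. This gives

$$\mathrm E[M_b\,|\,\mathcal F_{b-1}]\le1.\tag{8}$$

**Part 3: the good event.** Consider the following statements, in which $b$ ranges over $1,\dots,B-1$.

- **(a)** $\|\bar v_b\|^2\le\rho_b^2\le(1+O(h_b))\|\bar v_b\|^2$ and $\|\bar v_b\|^2=e^{O(h)}\frac{n_B}{n_b}\|v_b\|^2$.
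- **(b)** $\|P_Bw_b\|^2=e^{O(h)}\frac{n_B}{n_b}\|w_b\|^2$ whenever $w_b$ is defined, and $\bar\gamma_b^2=e^{O(h)}\frac{n_b}n$.
- **(c)** $\zeta_b^2\le1.1$ and $k\sum_{b<B}\ln\zeta_b\ge-O(dh)$.
- **(d)** $\prod_{b<B}M_b\le e^t$ and $M_B\le e^t$.
- **(e)** $\|u-P_Bu\|^2\le e^{O(h)}s^2d/n$ and $\det(AA^T)\le e^t\prod_{j=1}^Bn_{j-1}^{k_j}$.

Statements (a), (b) and the first half of (e) come from Lemma 2. Statement (c) comes from Lemma 1 and (6). Statement (d) comes from (8) and Markov's inequality. The second half of (e) comes from Markov's inequality and $\mathrm E\det(AA^T)=n!/(n-d)!$. The total failure probability is at most $(19(B-1)+10)e^{-t}\le\eta$. From now on we assume (a)–(e).

The inequality $M_B\le e^t$ says exactly that $\|v_B\|\le\rho_B$. Together with (a) and (3), it gives $\|\hat x\|\le\hat\rho$.

Next, substitute (e) into (7). We have $Z_0\le1$ and $\sum_bk_b\ln(n_{b-1}/n_b)\le2k\ln(n/n_B)$. By (6),

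$$\ln\frac{Z_0}{Z_B}\le\sum_{b=1}^B\frac{k_b}2\ln\Big(2\pi e\,n_b\frac{\Delta^2}n\Big)+O(dh).\tag{9}$$

**Part 4: the contribution of one block.** Suppose, for a contradiction, that

$$\Phi(\lambda)>r^2n_B\quad\text{for every probability vector }\lambda.\tag{10}$$

Whenever $w_b$ is defined, $P_Bw_b=\bar v_\lambda$ for some $\lambda$ supported on near indices $j\le b$. For these indices, (a) gives $\rho_j^2-\|\bar v_j\|^2=O(h_b)r^2n_B$. By (3), (b) and (10),

$$r^2n_B<e^{O(h)}\frac{n_B}{n_b}\|w_b\|^2+O(h_b)\,r^2n_B .$$

Since $h_b$ is small, it follows that $w_b\ne0$. Using (b) again,

$$f_b:=\ln\frac{\|w_b\|}{r\sqrt n\,\bar\gamma_b}\ge-O(h_b).\tag{11}$$

We have $\|P_bw_{b-1}\|=\gamma_b\|w_{b-1}\|$. So $f_b$ is nonincreasing, and it does not change at far indices.

For $b<B$, write

$$\mu_b=|\langle v_b,\theta_b\rangle|,\qquad \varsigma_b=\sqrt{\|v_b\|^2-\mu_b^2},\qquad z_b=\frac{\zeta_b\mu_b}{\varsigma_b},\qquad \ell_b=\ln\varsigma_b+\frac{z_b^2-1}2 .$$

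Almost surely $\varsigma_b>0$, and

$$\ln\Lambda_b(v_b)=\frac k2\ln(2\pi e)+k\ell_b .\tag{12}$$

*Far indices.* Use $z_b^2\ge\ln(1+z_b^2)$, $\zeta_b^2\le1.1$ and $4/1.1>e$. These give

$$\ell_b\ge\frac12\ln\frac{\varsigma_b^2+\zeta_b^2\mu_b^2}{e}\ge\frac12\ln\frac{\zeta_b^2\|v_b\|^2}{1.1\,e}\ge\ln(\zeta_br\sqrt{n_b}).\tag{13}$$

*Near indices.* Put $\omega_b=1$ at the first near index, and $\omega_b=\sqrt{2(f_{b-1}-f_b)}$ at the others. We claim that

$$\gamma_b\|w_b\|\le\mu_b+\varsigma_b\omega_b .\tag{14}$$

At the first near index, this follows from $\gamma_b\le1$ and the triangle inequality. At the others, apply Lemma 4 with $a=P_bw_{b-1}$ and $v=v_b$. The direction of $a$ is $P_b\theta_b/\gamma_b$. Since $v_b\in\mathcal H_b$, its component in that direction has length $\mu_b/\gamma_b\ge\mu_b$. Its orthogonal component therefore has length at most $\varsigma_b$. The lemma gives $\|w_b\|\le\mu_b/\gamma_b+\varsigma_b\omega_b$, which implies (14).

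Multiply (14) by $\zeta_b$. The inequalities $\ln q\le q-1$ and $z-1\le(z^2-1)/2$ then give

$$\ln(\zeta_b\gamma_b\|w_b\|)\le\ln\varsigma_b+\ln(z_b+\zeta_b\omega_b)\le\ell_b+\zeta_b\omega_b .$$

By (b) and the definition of $f_b$,

$$\ell_b\ge\ln(\zeta_br\sqrt{n_b})+\ln\gamma_b+f_b-\zeta_b\omega_b-O(h).\tag{15}$$

**Part 5: summation.** Apply Lemma 5 to the values of $f_b$ at the near indices, if there are any. Using (11) and $\zeta_b\le\sqrt2$, we obtain

$$\sum_{b\text{ near}}(f_b-\zeta_b\omega_b)\ge-O\Big(1+\ln B+\sum_{b<B}h_b\Big).$$

Since every $\gamma_b\le1$, we also have

$$\sum_{b\text{ near}}\ln\gamma_b\ge\ln\bar\gamma_{B-1}\ge-\frac12\ln\frac n{n_B}-O(h).$$

Sum (13) and (15), and use (c) and (6). The result is

$$k\sum_{b<B}\ell_b\ge k\sum_{b<B}\ln(r\sqrt{n_b})-O(dh).$$

By (d) and (12),

$$\ln\frac{Z_0}{Z_{B-1}}\ge\sum_{b<B}\ln\Lambda_b(v_b)-t\ge\sum_{b<B}\frac k2\ln(2\pi e\,n_br^2)-O(dh).\tag{16}$$

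For the last block, (10) with $\lambda$ concentrated at $B$ gives $\rho_B^2>r^2n_B$. Hence

$$\ln\frac{Z_{B-1}}{Z_B}=\frac{k_B}2\ln(2\pi\rho_B^2)-t\ge\frac{k_B}2\ln(2\pi e\,n_Br^2)-k-t.\tag{17}$$

Add (16) and (17), and compare with (9). We find

$$C_1dh=\frac d2\ln\frac{nr^2}{\Delta^2}\le O(dh).$$

This is false for a sufficiently large absolute constant $C_1$. So (10) fails, and

$$\hat\rho\le r\sqrt{n-d}\le e^{(C_1+1)h}\sqrt{1-d/n}\;\Delta_d(0).\qquad\square$$

### C. Proof of Theorem 2

Here $t=\ln(20dR/\eta)$. We may assume $n\le d^2$. Indeed, for larger $n$ we can use only the first $d^2$ coordinates, which leaves $h$ unchanged and costs a factor of at most $e^h$. By scaling, we assume $\delta^2=\chi_+(n)$. Put

$$M=2^R,\qquad T=50n^2R,\qquad a=\max\big\{0,\ M^{2/d}e^{-2C_1\sqrt{t/d}}-1\big\},$$

where $C_1$ is a large absolute constant. Note that $\ln T\le4t$.

**The codebook.** If $a=0$, let $u_1=\dots=u_M=0$. Otherwise let $\mu=\mathcal N(0,aI_n)$. Let $\mathcal S$ be the class of sets $\{Q_1>0\}\cap\{Q_2>0\}$, where $Q_1,Q_2$ are polynomials of degree at most two. These polynomials form a space of dimension at most $3n^2$. By Sauer's lemma, the shatter coefficient of $\mathcal S$ satisfies $\mathbb S(2M)\le(2M+1)^{6n^2}$.

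We use the relative deviation inequality of Vapnik and Chervonenkis [19, Theorem 5.1]. It states that, with probability at least $1/2$, the empirical measure $\mu_M$ of $M$ independent samples from $\mu$ satisfies

$$\mu_M(S)-\mu(S)\le2\sqrt{\mu_M(S)\ln(8\,\mathbb S(2M))/M}\qquad\text{for all }S\in\mathcal S .$$

Since $2\sqrt{\beta\beta'}\le\beta/2+2\beta'$ and $4\ln(8\,\mathbb S(2M))\le T$, there are points $u_1,\dots,u_M$ with

$$\#\{j:u_j\in S\}\le2M\mu(S)+T\qquad\text{for all }S\in\mathcal S.\tag{18}$$

Let $X=u_J+W$, where $J$ is uniform and $W\sim\mathcal N(0,I_n)$ is independent of $J$. Fix the matrix and the decoder's randomness. Choose a $d$-dimensional space $V$ containing the rows of the matrix, and write $z'$ and $z''$ for the components of $z$ in $V$ and $V^\perp$. The estimate is a function $\hat x(Y)$ of $Y=X'$. Define

$$S(y)=\{u:\ \|u''-\hat x(y)''\|^2<a\,\chi_-(n-d)\}.$$

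We claim that

$$\mathrm P\big(u_J\in S(Y)\big)\le9e^{-t}.\tag{19}$$

This is trivial if $a=0$, so in proving it we assume $a>0$. Then $\frac d2\ln(1+a)=\ln M-C_1\sqrt{dt}>0$, which implies $T/M\le e^{-t}$.

**The information density.** Let $q=\phi_{\sqrt{1+a}}$ on $V$. By (18) and Lemma 1, $\|u_J'\|^2\le a\chi_+(d)$ except with probability $3e^{-t}$. Except with a further probability $3e^{-t}$, we have $\langle u_J',W'\rangle\le\|u_J'\|\sqrt{2t}$ and $\chi_-(d)\le\|W'\|^2\le\chi_+(d)$. On these events $\|Y\|^2\le(1+a)(d+O(\sqrt{dt}))$, and so

$$\ln\frac{\phi_1(W')}{q(Y)}=\frac d2\ln(1+a)+\frac{\|Y\|^2}{2(1+a)}-\frac{\|W'\|^2}2\le\ln M-(C_1-O(1))\sqrt{dt}.$$

Put $\beta=Me^{-t}/T$. For large $C_1$, we conclude that

$$\mathrm P\big(\phi_1(W')>\beta q(Y)\big)\le6e^{-t}.\tag{20}$$

**Counting codewords.** Among balls of a given radius, the centered one has the largest Gaussian measure. Hence $\mu(S(y))\le e^{-t}$. For every $\tau>0$, the set $S(y)\cap\{u:\phi_1(y-u')>\tau\}$ belongs to $\mathcal S$. Apply (18) to it and integrate over $0<\tau<\beta q(y)$. Under $\mu$, the components $u'$ and $u''$ are independent, and $\int\phi_1(y-u')\,d\mu(u)=q(y)$. Therefore

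$$\sum_{j:\,u_j\in S(y)}\min\{\phi_1(y-u_j'),\beta q(y)\}\le2M\mu(S(y))q(y)+T\beta q(y)\le3Me^{-t}q(y).$$

Dividing by $M$ and integrating over $y$ gives

$$\mathrm P\big(u_J\in S(Y),\ \phi_1(W')\le\beta q(Y)\big)\le3e^{-t}.$$

Together with (20), this proves (19).

**The unobserved component.** Let $\xi=u_J''-\hat x(Y)''$, which is independent of $W''$. Except with probability $2e^{-t}$,

$$\|X''-\hat x''\|^2\ge\|\xi\|^2-2\sqrt{2t}\,\|\xi\|+\chi_-(n-d)\ge(1-O(h))(\|\xi\|^2+n-d).$$

Combining this with (19), we find that, except with probability $11e^{-t}$,

$$\|X''-\hat x''\|^2\ge e^{-O(h)}(1+a)(n-d)\ge e^{-O(h)}\Big(1-\frac dn\Big)\delta^24^{R/d}.\tag{21}$$

Now condition on $\|W\|\le\delta$, an event of probability at least $1-e^{-t}$. The conditional probability that (21) fails is at most $11e^{-t}/(1-e^{-t})\le\eta$. This holds for every matrix and every value of the decoder's randomness. Averaging over both and applying Fubini's theorem gives the required $x$. $\square$

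**Remark 1.** For rational $\delta^2$ and $\eta$, a suitable codebook can be found by a search. In the normalization above, the largest probability over $V$ and all decoders that $\|X''-\hat x''\|\le\varrho$ equals

$$\max_V\int_V\max_{z\in V^\perp}\frac1M\sum_j\phi_1(y-u_j')\,\mathrm P(\|u_j''+W''-z\|\le\varrho)\,dy .$$

Here $z$ may be restricted to $\|z\|\le\max_j\|u_j\|$. Both maxima are then over compact sets, and the integrand has Gaussian tails. So this quantity is continuous in the codebook and computable to any precision.

For the radius in Theorem 2, a search therefore finds a rational codebook for which it is below $12e^{-t}$, and this suffices for the last step of the proof. Its points satisfy $K(u_j,\delta^2|n)\le R+K(d,R,\delta^2,\eta\,|\,n)+c$, with $c$ depending only on the machine. Thus the leading constant of Theorem 1 is also optimal for the universal code.

### D. Proof of Theorem 3

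We represent the noise by extra signal coordinates. Let $N\ge2d$ be large. The decoder generates an independent $d\times N$ Gaussian matrix $A'$. It runs SCP on $([A,A'],y)$ with the code $\{((u,0),e^{1/d}s)\}$ and the original lengths. Write the output as $(\hat x,\hat x')$. The decoder returns $\hat x$.

Consider a second experiment in which $\sigma g$ is replaced by $A'x'$, for an independent $x'\sim\mathcal N(0,\sigma^2I_N/N)$. Given $A'$, this vector has law $\mathcal N(0,\sigma^2A'A'^T/N)$. As $N\to\infty$, $A'A'^T/N\to I_d$ in probability. Hence the total variation distance between the decoder's inputs in the two experiments tends to zero. By scaling, this convergence and those below are uniform in $\sigma$ and $x$.

In the second experiment, $\|x'\|\le e^{1/d}\sigma$ with probability tending to one. Given $A'$, the component of $x'$ in $\ker A'$ is a centered Gaussian vector independent of the decoder's output. So $\|\hat x'-x'\|^2$ stochastically dominates $\sigma^2\chi^2_{N-d}/N$, and it is at least $e^{-1/d}\sigma^2$ with probability tending to one.

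Apply Theorem 1 to $(x,x')$, conditionally on $x'$. Here $h=\sqrt{t/d}$. When $\|x'\|\le e^{1/d}\sigma$, every pair with $\|x-u\|^2+\sigma^2\le s^2$ satisfies $\|(x,x')-(u,0)\|\le e^{1/d}s$. The claimed inequality thus holds in the second experiment with probability at least $1-\eta-o(1)$ as $N\to\infty$.

That inequality involves the output only through $\hat x$, so it transfers to the original experiment. Choose $N$, depending only on $d$ and $\eta$, so that the additional failure probability is at most $\eta$. $\square$

## VIII. Conclusions

A description of $R$ bits with distortion $\delta$ guarantees recovery from $d$ linear measurements with error $(1+o(1))\sqrt{1-d/n}\,\delta2^{R/d}$, and in the worst case it guarantees no more. One decoder attains this error for all descriptions at once.

The optimality is minimax and refers to Euclidean distortion, so particular signal classes may admit smaller errors. We have not optimized the constant $C$, and we have not proved a converse with noise. The proof of Theorem 1 uses rotation invariance. Whether the same leading constant holds for other measurement ensembles remains open.
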